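# A fixed point formula for twisted loop groups and their outer symmetries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a fixed point formula for Hamiltonian spaces of twisted loop groups of compact Lie groups, which need not be connected or simply connected. It computes the Riemann–Roch numbers of the reduced spaces and also the traces of their symmetries, including symmetries that permute the affine Dynkin diagram. No transversality or regularity of the moment map is assumed. As an application we prove the symplectic version of the Fuchs–Schweigert trace formula for $SU(n)$, in every genus and with any positive number of boundary circles.

## 1. Introduction

Let $\mathcal M$ be a prequantized Hamiltonian $LG$-space with proper moment map. Chang [Ch] expressed the Riemann–Roch numbers of its reduced spaces by fixed point data. He assumed that $G$ is simple and simply connected and that the moment map is transverse to the Cartan subalgebra. His formula has a remainder term coming from a compactification.

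**Best previous results.** Alekseev, Meinrenken and Woodward [AMW] removed the transversality hypothesis and the remainder. Their formula was interpreted in twisted K-homology by Meinrenken [M1], and as an $L^2$-index by Loizides and Song [LS]. Loizides [Lo] extended it to coefficients in Atiyah–Bott classes. These fixed point formulas concern the untwisted loop group of a simply connected group, and fixed points of elements of its maximal torus.

For conformal blocks, Fuchs and Schweigert [FS] conjectured a formula for the traces of the automorphisms induced by the centre of $G$. The related symplectic Verlinde formulas are known for $SO(3)$ [KM] and for surfaces with at most one boundary circle [M2]. The case of several circles is left open in [M2]. Traces of finite Dynkin diagram automorphisms on conformal blocks were computed by Hong [Ho].

**What is new.** Theorem 1, stated in §2, contains the formula of [AMW] and extends it in two directions.

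1. It holds for twisted loop groups of compact groups that may be disconnected or not simply connected. These are the groups studied in [FHT]. If $\mathfrak g$ has a centre, we need one condition on the central extension.
2. It computes traces of symmetries on the Riemann–Roch spaces. The symmetries may act on the loop group by outer automorphisms.

We do not treat the additional coefficients of [Lo].

Here is the application. A level $k$ weight of $SU(n)$ is fixed by a central element of order $d$ exactly when its affine Dynkin labels have period $n/d$. One period is then a level $k/d$ weight of $SU(n/d)$. Let $S^{(d)}_{\lambda\nu}$ be the Kac–Peterson matrix of $SU(n/d)$ at level $k/d$, evaluated on these periods. We set $S^{(n)}=1$.

Let $\Sigma$ be a compact connected oriented surface with $r\ge1$ boundary circles and Euler characteristic $\chi$. Let $\tau$ be a homomorphism from $\pi_1\Sigma$ to the centre of $SU(n)$. Denote its boundary values by $c_i$ and their orders by $d_i$. For level $k$ weights $\lambda_i$ fixed by $c_i$, multiplication by $\tau$ acts on the moduli space of flat connections with boundary holonomies labelled by $\lambda=(\lambda_i)$. Let $Q_\lambda$ be the Riemann–Roch space of this moduli space.

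**Theorem 2.** *The lift of $\tau$ to the prequantum bundle, which is defined up to a scalar, can be normalized so that*
$$\operatorname{tr}(\tau\mid Q_\lambda)=\sum_\nu \big(S^{(1)}_{0\nu}\big)^{\chi}\prod_{i=1}^r S^{(d_i)}_{\lambda_i\nu}.$$
*The sum runs over the level $k$ weights fixed by the image of $\tau$.*

This is the formula of [FS] in type $A$, with Riemann–Roch spaces in place of conformal blocks. We do not compare the normalizations for different $\tau$. That comparison would be needed to deduce Verlinde numbers for quotients of $SU(n)$.

**Method.** We adapt the finite-dimensional model of [LMS, LS] and the Witten deformation of [TZ, Pa, LS]. A convex function tells us where to localize each weight of the index. The Weil–Brezin transform then turns the index into one on a closed manifold.

## 2. The main theorem

For a Hermitian space $E$, $\wedge E$ denotes its $\mathbb Z/2$-graded spinor module, with $c(e)=e\wedge-\iota_e$. The line $\det E$ has parity $\dim E$, so $\wedge\bar E\cong\wedge E\otimes\det\bar E$. All traces are supertraces.

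### 2.1. Groups and roots

Let $G$ be a compact Lie group and let $\sigma\in G$. Fix an invariant inner product on $\mathfrak g$; the level is absorbed in it. The group $L_\sigma G$ consists of the maps $u:\mathbb R\to G$, of a fixed Sobolev class $\ge1$, with $u(s+1)=\sigma u(s)\sigma^{-1}$. Let $\mathcal A$ be the space of $\mathfrak g$-valued functions with the same twisted periodicity and one derivative less. The group acts on it by $u\cdot\xi=\mathrm{Ad}_u\xi-u'u^{-1}$.

Let $\mathcal G$ be a finite, possibly disconnected, covering group of an open subgroup of finite index in $L_\sigma G$. Let $\mathfrak t\subset\mathfrak g^\sigma$ be maximal abelian and $T\subset\mathcal G$ its torus. We write $\mathfrak a$ for $\mathfrak t$ regarded as an affine subspace of $\mathcal A$.

The operators $\partial_\xi=d/ds+\mathrm{ad}_\xi$, $\xi\in\mathfrak a$, have joint eigenspaces $\mathfrak g_a$ with eigenvalues $2\pi i\,a(\xi)$, where $a$ is an affine function. The nonconstant $a$ are the *roots*, and $\dot a\in\mathfrak t$ denotes the gradient. Fix an alcove $A$, and call a root positive if it is positive on $A$.

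For a finite set $S$ of positive roots put $\mathfrak n_S=\bigoplus_{a\in S}\mathfrak g_a$. We identify it with the real part $\mathfrak p_S$ of $\mathfrak n_S\oplus\bar{\mathfrak n}_S$. Define
$$\mathfrak n_\xi=\bigoplus_{a>0,\ a(\xi)=0}\mathfrak g_a,\qquad \mathfrak m_\xi=\bigoplus_{a>0,\ a(\xi)<0}\mathfrak g_a,\qquad \Delta_\xi=\wedge\bar{\mathfrak n}_\xi\otimes\det\bar{\mathfrak m}_\xi .$$
The stabilizer $\mathcal G_\xi$ is compact. Its identity component $K_\xi$ has maximal torus $T$ and Lie algebra $\mathfrak k_\xi=\ker\partial_\xi=\mathfrak t\oplus\mathfrak p_\xi$, where $\mathfrak p_\xi\cong\mathfrak n_\xi$.

Let $\Delta'_\xi$ be defined using another alcove $A'$, and let $\mathfrak m_{A'}$ be the value of $\mathfrak m_\xi$ on $A'$. Then
$$\Delta_\xi\cong\Delta'_\xi\otimes\det\bar{\mathfrak m}_{A'}.\tag{1}$$

Let $\mathcal N\subset\mathcal G$ be the subgroup preserving $\mathfrak a$. The loops $\exp(-s\eta)$, with $\eta\in\mathfrak t$ and $\exp\eta=1$, translate $\mathfrak a$ by $\eta$. Fix a normal subgroup $\Lambda\subset\mathcal N$ that maps isomorphically onto a finite-index subgroup of these loops. For example, take the $j$-th powers in the centre of their preimage, for suitable $j$. We view $\Lambda$ as a lattice in $\mathfrak t$.

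### 2.2. Spaces and their reductions

Let $(\mathcal M,\omega)$ be a weakly symplectic Banach $\mathcal G$-manifold. Let $\mu:\mathcal M\to\mathcal A$ be a proper equivariant map with $\iota(\zeta_{\mathcal M})\omega=d(\mu,\zeta)$. Let $L$ be a Hermitian line bundle with a connection of Chern form $\omega$.

We assume that a central extension $\hat{\mathcal G}$ of $\mathcal G$ by the scalars $U(1)$ acts on $L$ and preserves the connection. Its Lie algebra is to act by constants and by the Kostant operators
$$\mathcal L_\zeta=-\nabla_{\zeta_{\mathcal M}}+2\pi i(\mu,\zeta).$$
Hats denote preimages and lifts in $\hat{\mathcal G}$. We also assume:

**(C)** The preimage of some finite-index subgroup of $\Lambda$ is abelian.

This is automatic if $\mathfrak g$ is semisimple. Indeed, the commutator is an alternating bicharacter of $\Lambda$ that is invariant under the root reflections. The $\dot a$ span $\mathfrak t$, so no nonzero alternating real form on $\mathfrak t$ is invariant. Hence the group of such bicharacters is finite.

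Using the $\mathcal L_\zeta$, we identify the characters of $\hat T$ that are the identity on $U(1)$ with an affine lattice $P\subset\mathfrak a$. This identification is $\mathcal N$-equivariant, because $\mu$ is equivariant.

The operator $\partial_\xi$ is invertible on $\mathfrak k_\xi^\perp$. So $\mu$ is transverse to $\xi+B$ for a small ball $B\subset\mathfrak k_\xi$. As in [MW1], the cross-section $Y_\xi=\mu^{-1}(\xi+B)$ is symplectic, with moment map $\mu-\xi$. It is finite-dimensional by properness.

For small $B$, the vector field $\kappa_\xi$ generated by $\mu-\xi$ vanishes only on $\mu^{-1}(\xi)$. Hence the symbol $c(w+\kappa_\xi)$, $w\in TY_\xi$, on $\wedge TY_\xi\otimes L$ is transversally elliptic. Let $\mathrm{RR}_\xi$ be its $\hat{\mathcal G}_\xi$-equivariant index [At].

For $\lambda\in P$, let $Q_\lambda\in R(\hat{\mathcal G}_\lambda)$ be the part of $\mathrm{RR}_\lambda$ on which $\hat K_\lambda$ acts by the character $\lambda$. This is the usual Riemann–Roch space of $\mu^{-1}(\lambda)/K_\lambda$; see [Pa, §2.3]. At a regular value it is the index of the orbifold Dolbeault–Dirac operator. In general its dimension is the number defined in [MS].

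### 2.3. The integrand

Call $g\in\hat{\mathcal N}$ *admissible* if it preserves $A$ and fixes a point of $\mathfrak a$. It then has finite order on $\mathfrak a$, so the affine space $\mathfrak a^g$ meets $A$. Let $\mathfrak t^g$ be the direction of $\mathfrak a^g$, and put $\Lambda^g=\Lambda\cap\mathfrak t^g$. For $\xi\in\mathfrak a^g$ put
$$d_\xi(g)=\operatorname{tr}(g\mid\Delta_\xi)=\det(1-g^{-1}\mid\mathfrak n_\xi)\,\det(-g^{-1}\mid\mathfrak m_\xi).$$

Let $\mathcal N^g$ be the centralizer of the image of $g$ in $\mathcal N$. By (1),
$$\vartheta_g(u)=(\hat u^{-1}g\hat ug^{-1})\,\det(-g^{-1}\mid\mathfrak m_{uA})$$
is a character of $\mathcal N^g$. Call $g$ *special* if $\vartheta_g=1$ on $\Lambda^g$. Call $g$ *regular* if $\mathfrak n_\xi^g=0$ for all $\xi\in\mathfrak a^g$.

Put $X=\mu^{-1}(\mathfrak a)$. This space may be singular, and $X/\Lambda$ is compact. Let $x\in X$ and $\xi=\mu(x)$. If $S$ contains the positive roots vanishing at $\xi$, then
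$$W_{S,x}:=d\mu_x^{-1}(\mathfrak t\oplus\mathfrak p_S)=T_xY_\xi\oplus\bigoplus_{a\in S,\ a(\xi)\ne0}\mathfrak p_a\cdot x.\tag{2}$$
By the moment map condition this sum is $\omega$-orthogonal. On $\mathfrak p_a\cdot x$, the form $\omega$ is $2\pi a(\xi)$ times the standard form.

Fix $\epsilon>0$. Near $x$ we always take $S$ to contain the finitely many positive roots with $a(\xi)\le\epsilon$. Choose an $\mathcal N$-invariant compatible complex structure on $\bigcup_S W_S$ that equals $\operatorname{sign}(a)\,i$ on $\mathfrak p_a\cdot x$ near the set $\{|a|\ge\epsilon\}$. Such structures exist locally by (2). They are patched by a partition of unity and polar decomposition.

Suppose $g$ is regular. Then $X^g$ coincides locally with $Y_\xi^g$, so it is a symplectic manifold. Along $X^g$, take $\epsilon$ small and take $S$ to be $g$-stable and to consist of roots that are nonconstant on $\mathfrak a^g$. Every $g$-orbit of such roots vanishes somewhere on $\mathfrak a^g$, so $\mathfrak n_S^g=0$ and $W_S^g=TX^g$. Choose $\mathcal N^g$-invariant unitary connections in the same way as above, trivial on $\mathfrak p_a\cdot x$ near $\{|a|\ge\epsilon\}$.

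For a Hermitian $g$-bundle $E$ write $\mathrm{Td}_g(E)=\mathrm{Td}(E^g)/\mathrm{ch}_g\big(\lambda_{-1}(E/E^g)^*\big)$. Define
$$\Theta_g=\mathrm{ch}_g(L)\,\mathrm{Td}_g(W_S)\,\det(1-g^{-1}\mid\mathfrak n_S).$$
Enlarging $S$ does not change this form, so it is a closed form on all of $X^g$.

By (1), for $u\in\mathcal N^g$,
$$u^*\Theta_g=\vartheta_g(u)\Theta_g,\qquad d_{u\lambda}(g)\operatorname{tr}(g\mid Q_{u\lambda})=\vartheta_g(u)\,d_\lambda(g)\operatorname{tr}(g\mid Q_\lambda).\tag{3}$$
So for special $g$ we may define
$$\mathcal Q(g)=\sum_{\lambda\in P^g/\Lambda^g}d_\lambda(g)\operatorname{tr}(g\mid Q_\lambda).$$
If $g$ is special and regular, $\Theta_g$ descends to the compact manifold $X^g/\Lambda^g$. Its integral is independent of the choices, by transgression.

**Theorem 1.** *(a) Let $g$ be admissible and special. If $g$ is regular, then*
$$\mathcal Q(g)=\int_{X^g/\Lambda^g}\Theta_g .$$
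*Otherwise $\mathcal Q(g)=0$.*

*(b) Let $g$ be admissible and let $\lambda\in P^g\cap\bar A$. Let $\Xi$ be a set of representatives of the $\zeta\in\mathfrak t^g$ for which $ge^\zeta$ is special, modulo the lattice dual to $P^g-P^g$. Then $\Xi$ is finite and nonempty, and*
$$\operatorname{tr}(g\mid Q_\lambda)=\frac1{|\Xi|}\sum_{\zeta\in\Xi}e^{-2\pi i(\lambda,\zeta)}\,\mathcal Q(ge^\zeta).$$

Every component of $\hat{\mathcal G}_\lambda$ contains an element preserving $T$ and the positive roots of $K_\lambda$. For $\lambda\in\bar A$ such an element is admissible. So the theorem determines the virtual representation $Q_\lambda$ completely.

To recover the known case, let $G$ be simple and simply connected, $\sigma=1$, $\Lambda$ the coroot lattice, and $g=t\in T$. The special regular elements are the Weyl conjugates of Chang's evaluation points. The Weyl character formula gives
$$\mathcal Q(t)=\prod_{\alpha>0}(1-t^{-\alpha})\sum_{\lambda\in P\cap\bar A}\dim Q_\lambda\,\chi_\lambda(t).$$
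The sum is Chang's function $\mathrm{RR}(Y)(t)$, and (a) becomes the formula of [AMW].

## 3. Convexity and reflections

Define the convex function
$$\Phi(\xi)=\tfrac12|\xi|^2+\sum_{a>0}\max(0,-a(\xi)).$$
The sum is locally finite. The subdifferential is
$$\partial\Phi(\xi)=\xi-\sum_{a>0,\ a(\xi)<0}\dot a-\sum_{a>0,\ a(\xi)=0}[0,1]\,\dot a .$$
This is $\xi$ plus the convex hull of the weights of $\Delta_\xi$.

By strong convexity, each $\nu$ lies in $\partial\Phi(\xi)$ for exactly one point $\xi=\xi_\nu$, and
$$(\nu'-\nu,\ \xi-\xi_\nu)\ge|\xi-\xi_\nu|^2\qquad\text{for all }\nu'\in\partial\Phi(\xi).\tag{4}$$

For $u\in\mathcal N$, let $u\bullet\nu$ be $u\nu$ plus the weight of $\det\bar{\mathfrak m}_{uA}$. By (1) this is an action on $P$, and $\xi_{u\bullet\nu}=u\xi_\nu$.

For $\eta\in\Lambda$ we have $\eta\bullet\nu=\nu+\ell\eta$, where $\ell$ is linear and commutes with admissible elements. A positive root that is negative on $A+\eta$ has $(\dot a,\eta)<0$. Therefore
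$$(\ell\eta,\eta)\ge|\eta|^2.\tag{5}$$
In particular the points $\xi_\nu$, $\nu\in P$, form finitely many $\Lambda$-orbits.

For $\nu\in P^g$, let $f_g(\nu)$ be the trace of $g$ on the weight $\nu$ part of $\bigoplus_{\lambda\in P^g}Q_\lambda\otimes\Delta_\lambda$. Only $\lambda=\xi_\nu$ can contribute. We obtain
$$f_g(u\bullet\nu)=\vartheta_g(u)f_g(\nu)\quad(u\in\mathcal N^g),\qquad \mathcal Q(g)=\sum_{\nu\in P^g/\ell\Lambda^g}f_g(\nu)\quad(g\text{ special}).\tag{6}$$

*Proof of Theorem 1(b).* For $\lambda\in\bar A$ we have $\xi_\lambda=\lambda$, and the zero weight space of $\Delta_\lambda$ is the trivial line. So $f_g(\lambda)=\operatorname{tr}(g\mid Q_\lambda)$. Moreover
$$f_{ge^\zeta}(\nu)=e^{2\pi i(\nu,\zeta)}f_g(\nu),\qquad \vartheta_{ge^\zeta}(\eta)=e^{2\pi i(\ell\eta,\zeta)}\vartheta_g(\eta).$$
Thus $\Xi$ is a torsor for the dual of the finite group $(P^g-P^g)/\ell\Lambda^g$. Part (b) is Fourier inversion on that group. ∎

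**Lemma 3.** *Let $g$ be admissible, let $\xi$ be a generic point of a wall $\{a=0\}\cap\mathfrak a^g$, and suppose $\mathfrak n_\xi^g\ne0$. Then some $u\in K_\xi\cap\mathcal N^g$ acts on $\mathfrak a^g$ as the reflection in this wall and satisfies $\vartheta_g(u)=-1$.*

*Proof.* The positive roots vanishing at $\xi$ restrict to positive multiples of one nonconstant function on $\mathfrak a^g$. So the centralizer of $\mathfrak t^g$ in $\mathfrak k_\xi$ is $\mathfrak t$. It follows that $\mathfrak k_\xi^g$ has Cartan subalgebra $\mathfrak t^g$ and derived algebra $\mathfrak{su}(2)$. Hence $\dim\mathfrak n_\xi^g=1$.

Let $u$ be a Weyl element of this $\mathfrak{su}(2)$. It normalizes $\mathfrak t$ and reflects $\mathfrak a^g$. Its lifts commute with $g$, since $SU(2)$ has no nontrivial characters. It identifies the $g$-modules $\mathfrak n_\xi$ and $\bar{\mathfrak n}_\xi$, so the nonreal eigenvalues of $g$ on $\mathfrak n_\xi$ come in conjugate pairs. Applying (1) at points on the two sides of the wall gives $\vartheta_g(u)=\det(-g^{-1}\mid\mathfrak n_\xi)=-1$. ∎

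If $g$ is not regular, it fixes a nonzero vector in the sum of the root spaces of a single $g$-orbit of roots, all vanishing on one wall of $\mathfrak a^g$. Lemma 3 and (3) then give $\mathcal Q(g)=-\mathcal Q(g)$. This proves the second assertion of (a).

In §§4–6, $g$ is special and regular. Replacing $\Lambda$ by a multiple scales both sides of (a) equally. So we may assume that $\hat\Lambda$ is abelian.

## 4. A finite-dimensional model

Choose $\epsilon$ so small that the following hold.

- Two distinct roots with the same gradient never both satisfy $|a|\le\epsilon$ at one point.
- Roots that are constant on $\mathfrak a^g$ satisfy $|a|>\epsilon$ there.
- At each $\xi_\nu$, $\nu\in P$, every root satisfies $a=0$ or $|a|>\epsilon$.

Let $\psi$ be an even bump function supported in $(-\epsilon,\epsilon)$ and equal to $1$ near $0$.

**Thickening $X$.** There are finitely many $\Lambda$-orbits of roots, and the stabilizer of $a$ in $\Lambda$ acts trivially on $\mathfrak g_a$. So
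$$V=\Big(\prod_{\text{all roots }a}\mathfrak g_a\Big)^\Lambda$$
is a finite-dimensional unitary $\mathcal N$-module, with one line for each orbit. Put $p_\xi(v)=\operatorname{Re}\sum_a\psi(a(\xi))\,v_a$. For each $\xi$ we have an orthogonal splitting $V=\mathfrak p_\xi\oplus V'$, and $p_\xi$ is the identity on $\mathfrak p_\xi$.

Let $\phi$ be the orthogonal projection of $\mu$ to $\mathfrak a$. Define
$$\mathcal Y=\{(x,v)\in\mathcal M\times V:\ \mu(x)=\phi(x)+p_{\phi(x)}(v),\ |v|<\delta_0\}.$$
At $v=0$ the map $(\xi,v)\mapsto\xi+p_\xi(v)$ is transverse to the Fredholm map $\mu$. Since $X/\Lambda$ is compact, $\mathcal Y$ is a finite-dimensional $\mathcal N$-manifold for small $\delta_0$. It contains $X$ as the set $\{v=0\}$.

**Spinors.** Over $X$ there is an exact sequence
$$0\to T\mathcal Y\to W_S\oplus V\to\mathfrak p_S\to0 .$$
The last map is $(w,v)\mapsto d(\mu-\phi)(w)-p_\xi(v)$. Split the sequence orthogonally and add a second copy of $V$. Identify $V\oplus V$ with $V_{\mathbb C}=V\otimes_{\mathbb R}\mathbb C$ by $(v_1,v_2)\mapsto v_2+iv_1$. After polar decomposition we get an isometry
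$$(T\mathcal Y\oplus V)\oplus\mathfrak n_S\cong W_S\oplus V_{\mathbb C}.\tag{7}$$

It determines a graded spinor module $\mathsf S$ for $T\mathcal Y\oplus V$ by
$$\mathsf S\otimes\wedge\mathfrak n_S=\wedge(W_S\oplus V_{\mathbb C}).$$
Adding to $S$ a root with $a>\epsilon$ adds a complex linear isomorphism $\mathfrak g_a\cong\mathfrak p_a\cdot x$ to (7). So $\mathsf S$ is independent of $S$ and is defined on all of $X$.

**Lemma 4.** *Over $\mu^{-1}(\xi)$, equivariantly for the stabilizer of $\xi$ and $A$ in $\mathcal N$,*
$$T\mathcal Y\cong TY_\xi\oplus V',\qquad \mathsf S\cong\wedge TY_\xi\otimes\Delta_\xi\otimes\wedge V'_{\mathbb C}.$$
*If $\xi=\xi_\nu$ with $\nu\in P$, then $\mathcal Y=Y_\xi\times V'$ near $\mu^{-1}(\xi)$, and there $v=(\mu-\phi,v')$.*

*Proof.* By (2), the last map of the exact sequence restricts to an isomorphism on $\bigoplus\mathfrak p_a\cdot x\oplus\mathfrak p_\xi$. Deform it linearly to zero on $TY_\xi\oplus V'$. Deform the complex structure so that it respects (2).

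A root with $a(\xi)>0$ then cancels from (7). A root with $a(\xi)<0$ appears with opposite complex structures on the two sides. Together these roots contribute $\det\bar{\mathfrak m}_\xi$.

On $\mathfrak p_\xi\oplus\mathfrak p_\xi$, the complex structures of $(\mathfrak p_\xi)_{\mathbb C}$ and of $\mathfrak n_\xi\oplus\bar{\mathfrak n}_\xi$ anticommute, so they are equivariantly homotopic. Cancelling $\wedge\mathfrak n_\xi$ leaves $\wedge\bar{\mathfrak n}_\xi$.

Finally, for $\xi'$ near $\xi_\nu$ the map $p_{\xi'}$ is the orthogonal projection onto $\mathfrak p_{\xi_\nu}$. This gives the last assertion. ∎

Another alcove $A'$ gives a module $\mathsf S'$ with $\mathsf S\cong\mathsf S'\otimes\det\bar{\mathfrak m}_{A'}$. Hence elements preserving $A$ act canonically on $\mathsf S$, and each $\eta\in\Lambda$ acts up to a constant scalar.

To fix these scalars, choose odd unitary Clifford isomorphisms $\wedge\mathfrak g_a\to\wedge\mathfrak g_{-a}$, invariantly under $\Lambda$ and mutually inverse for $\pm a$. The resulting lifts compose up to sign. After replacing $\Lambda$ by $2\Lambda$, its lifts to $\mathsf S\otimes L$ are therefore even and commute. A lift of $\eta$ shifts $\hat T$-weights by $\ell\eta$.

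Let $C$ be the compact group generated by $\hat T$ and $g$. Let $\Gamma$ be the group generated by $C$ and the lifts of $\Lambda$. It acts properly, and cocompactly on $X$. Extend the spinor module equivariantly to a neighbourhood of $X$, make it smooth, and shrink $\delta_0$ accordingly. We can write $\mathsf S=\mathsf S_0\otimes\wedge V$, where $\mathsf S_0$ is a spinor module for $\mathcal Y$.

**Doubling.** Choose a regular value $\delta<\delta_0$ of $|v|$ and put
$$\mathcal Z=\{(y,t)\in\mathcal Y\times\mathbb R:\ |v|^2+t^2=\delta^2\}.$$
This cooriented hypersurface inherits $\mathsf S_0$, and $\mathcal Z/\Lambda$ is a closed manifold. We identify the upper half of $\mathcal Z$ with $\{|v|<\delta\}\subset\mathcal Y$.

Extend $\wedge V$ over the lower half by clutching its even part to its odd part with $c(v)$. Tensoring with $\mathsf S_0\otimes L$ gives a $\Gamma$-equivariant graded Clifford module $\mathcal E$ on $\mathcal Z$. It carries an invariant odd self-adjoint endomorphism $\Psi$ that anticommutes with Clifford multiplication and is invertible off $X$. Near $X$ we have $(\mathcal E,\Psi)=(\mathsf S\otimes L,\ ic(v))$.

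Choose an invariant metric and an invariant Clifford connection, and let $D$ be the Dirac operator.

## 5. The weight spaces of the index

**Proposition 5.** *For $\nu\in P^g$, the restriction $D_\nu$ of $D$ to $L^2$-sections of weight $\nu$ is Fredholm, and $\operatorname{tr}(g\mid\operatorname{ind}D_\nu)=f_g(\nu)$.*

All sections in the proof have weight $\nu$. Put $\xi_0=\xi_\nu$; this point is fixed by $C$. Put $\beta=\phi-\xi_0$, and let $\kappa(y)=\beta(y)_{\mathcal Z}(y)$.

**Step 1. The deformation.** By the moment map condition, $(\phi,\zeta)$ is locally constant on the zero set of $\zeta_{\mathcal Z}$. There are locally finitely many orbit types, and $\phi$ is proper. Hence $\phi$ takes a discrete set of values on the zeros of $\kappa$.

Choose a ball about $\xi_0$ whose closure contains no other such value. Multiply $\Psi$ by a function of $|\beta|$ that equals $1$ outside this ball and $0$ on a smaller ball. Call the result $\Psi'$, and let $U\subset\mathcal Z$ be the preimage of the smaller open ball. For $s\ge0$ and a small $\epsilon'>0$, set
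$$D_s=D+s\big(ic(\kappa)+\epsilon'\Psi'\big).$$

On $\mathcal E$ write $\mathcal L_\zeta=-\nabla_{\zeta_{\mathcal Z}}+2\pi i(\mathsf m,\zeta)$. The endomorphism $\mathsf m-\ell\phi$ is $\Lambda$-invariant, hence bounded. On our sections $\nabla_{\zeta_{\mathcal Z}}=2\pi i(\mathsf m-\nu,\zeta)$. It follows that multiplication by $|\phi|$ is bounded from $H^1$ to $L^2$, and that the inclusion $H^1\subset L^2$ is compact. It also follows that
$$D_s^2=\nabla^*\nabla+s^2\big(|\kappa|^2+\epsilon'^2\Psi'^2\big)+s(\mathsf A+\epsilon'\mathsf B)+O(1),\tag{8}$$
where $\mathsf B=D\Psi'+\Psi'D$ is bounded and
$$\mathsf A=i\sum_jc(e_j)c(\nabla_{e_j}\kappa)+4\pi(\mathsf m-\nu,\beta).$$

The first term of $\mathsf A$ grows at most linearly in $|\phi|$. By (5), $\mathsf A\to+\infty$ at infinity. Since $\mathcal Z$ is complete, (8) shows that every $D_s$ is self-adjoint with domain $H^1$. The $D_s$ form a continuous Fredholm family, so they all have the same index in $R(C)$.

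**Step 2. A pointwise inequality.** Let $y\in X$ be a zero of $\kappa$, and put $\xi=\phi(y)$. Write $\|\cdot\|_1$ for the trace norm. We claim that at $y$
$$\mathsf A+\|\nabla\kappa\|_1\ge4\pi|\beta|^2.\tag{9}$$

We have $\nabla\kappa=B_1+B_2$, where $B_1$ is the isotropy action of $\beta(y)$ and $B_2(w)=(d\phi(w))_{\mathcal Z}$. The map $B_2$ kills $\operatorname{im}B_1$ and takes values in $\ker B_1$. So the trace norms add. By the singular value decomposition, the contribution of $B_2$ to $\mathsf A$ has norm at most $\|B_2\|_1$.

Decompose $\operatorname{im}B_1$ into complex lines on which $B_1=2\pi ib_j$ with $b_j>0$. Then $\|B_1\|_1=4\pi\sum b_j$. Write $\mathcal E_y=\wedge(\operatorname{im}B_1)\otimes\mathcal E'$. In exterior degree $q\in\{0,1\}$, the $j$-th line contributes $4\pi b_j(1-2q)$ to the first term of $\mathsf A$ and $4\pi b_jq$ to the second. The sum of the two is nonnegative. Hence
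$$\mathsf A+\|\nabla\kappa\|_1\ge4\pi\Big(\sum b_j+w_{\min}-(\nu,\beta)\Big).$$
Here $w_{\min}$ is the least $\beta$-weight of $\mathcal E'$, which is also the least $\beta$-weight of $\mathcal E_y$.

Now apply Lemma 4. The $\beta$-weights of $\wedge T_yY_\xi\otimes\wedge V'_{\mathbb C}$ are at least $-\sum b_j$. Those of $L_y\otimes\Delta_\xi$ have the form $(\nu',\beta)$ with $\nu'\in\partial\Phi(\xi)$. So (4) gives (9).

**Step 3. A global estimate.** Let $O$ be a compactly supported endomorphism of $T\mathcal Z$ with $\|O\|\le\theta<1$. Integration by parts gives
$$s\int\operatorname{div}(O\kappa)\,|f|^2\le\|\nabla f\|^2+s^2\theta^2\big\||\kappa|f\big\|^2.\tag{10}$$
At a zero of $\kappa$ we have $\operatorname{div}(O\kappa)=\operatorname{tr}(O\nabla\kappa)$.

Let $Z_1$ be the set of zeros of $\kappa$ in $X$ with $\beta\ne0$. At each point of $Z_1$, the conditions $\|O\|<1$ and $\mathsf A+\operatorname{tr}(O\nabla\kappa)>0$ are open and convex in $O$. They can be satisfied by (9), and $O=0$ satisfies them outside a compact set. A partition of unity therefore gives $O$ and $c_0>0$ such that $\mathsf A+\operatorname{div}(O\kappa)\ge2c_0$ on an open neighbourhood of $Z_1$ with compact complement.

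Fix $\epsilon'$ with $\epsilon'\|\mathsf B\|\le c_0$. Let $U_0\Subset U$ be an invariant neighbourhood of $\phi^{-1}(\xi_0)$. Off $U_0\cup Z_1$ the endomorphism $(1-\theta^2)|\kappa|^2+\epsilon'^2\Psi'^2$ is positive definite. So (8) and (10) give $c_1\in(0,1)$ such that, for large $s$,
$$\|D_sf\|^2\ge c_1s\|f\|^2\qquad\text{whenever }f\text{ is supported outside }U_0.\tag{11}$$

**Step 4. Excision.** We use Braverman's theorem [Br, Theorems 2.9 and 5.5]. Let a compact Lie group act on a graded Clifford module over a complete manifold. Let $\kappa$ be generated by an equivariant map to the Lie algebra, and suppose its zero set is compact. Then there are invariant functions $\mathsf f>0$ such that the index of $D+ic(\mathsf f\kappa)$ on each isotypic component is that of the transversally elliptic symbol $c(w+\kappa)$.

The required growth condition on $\mathsf f$ is unaffected by scaling and by changes on a compact set. It implies that $\mathsf f|\kappa|\to\infty$, and that on each isotypic component the anticommutator of $D$ and $c(\mathsf f\kappa)$ is $o(\mathsf f^2|\kappa|^2)$ at infinity.

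Choose invariant smooth functions with $\psi_1^2+\psi_2^2=1$, where $\psi_1=1$ on $U_0$ and $\psi_1$ has compact support in $U$. Apply the theorem on $U$, with a complete metric. Keep the geometric data unchanged near $\operatorname{supp}\psi_1$, and take $\mathsf f=1$ there. The operators $D'_s=D'+isc(\mathsf f\kappa)$ on $U$ also satisfy (11), after decreasing $c_1$.

Applying (11) to $\psi_2f$ shows that $D_s^2+s\psi_1^2\ge c_1s-O(1)$, and likewise for $D_s'$. Give the sections over $U$ the opposite grading, and consider the odd operator
$$\mathbb D=\begin{pmatrix}D_s&\sqrt s\,\psi_1\\ \sqrt s\,\psi_1&-D'_s\end{pmatrix}.$$
Since $D_s\psi_1-\psi_1D_s'=c(d\psi_1)$, we have $\mathbb D^2\ge c_1s-O(\sqrt s)$. So $\mathbb D$ is invertible for large $s$. Its off-diagonal part is relatively compact, and hence $\operatorname{ind}D_s=\operatorname{ind}D_s'$.

Thus $\operatorname{ind}D_\nu$ is the weight $\nu$ part of the index of the symbol $c(w+\kappa)$ on $\mathcal E|_U$.

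**Step 5. The local index.** We use the excision, multiplicativity and induction theorems for transversally elliptic symbols [At, Lectures 3 and 4]. Write $Y=Y_{\xi_0}$, $\Delta=\Delta_{\xi_0}$, and $\mu-\xi_0=\beta+\mu^\perp$ on $Y$.

Adding $\Psi$ to $ic(w+\kappa)$ is a homotopy that shrinks the support to $\mu^{-1}(\xi_0)$. Excise to $Y\times V'$ using Lemma 4. The $V'$-component of $\kappa$ vanishes where $v'=0$, so it can be deformed to zero. We may then remove the Bott class of $V'$, whose equivariant index is $1$. What remains is the case $t=0$ of the family of symbols
$$c\big(\mu^\perp-t\,j(w),\ w+\beta_Y+t\,\mu^\perp_Y\big)\quad\text{on }\Delta\otimes\wedge TY\otimes L,\qquad 0\le t\le1.\tag{12}$$
Here $w$ is orthogonal to the $T$-orbits, and $j(w)\in\mathfrak p_{\xi_0}$ is defined by $(j(w),\zeta)=(w,\zeta_Y)$.

If both entries in (12) vanish, pairing the second with $w$ gives $|w|^2+|\mu^\perp|^2=0$. Then $\kappa_{\xi_0}=0$, so $\mu=\xi_0$. Hence (12) is a homotopy of transversally elliptic symbols.

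Let $K'=\hat K_{\xi_0}C$, so that $K'/C=K_{\xi_0}/T$. The irreducible $C$-modules of weight $\nu$ are characters $\varphi$. On $K'\times_CY=K'/C\times Y$, consider the Clifford module induced from $\Delta\otimes\varphi^{-1}\otimes\wedge TY\otimes L$. Shift its Clifford symbol by the vector field generated by $\mu-\xi_0$. We compute the $K'$-invariant part of the index in two ways.

- By induction, it is the multiplicity of $\varphi$ in the index of (12) at $t=1$.
- We may scale the $K'/C$-component of the vector field to zero. The symbol stays transversally elliptic, because a characteristic covector orthogonal to the orbits forces $\kappa_{\xi_0}=0$. The result is the product of an elliptic symbol on $K'/C$ with the symbol defining $\mathrm{RR}_{\xi_0}$.

Write $\mathrm{RR}_{\xi_0}=\sum m_\pi\pi$, with $\pi$ running over the irreducible $K'$-modules. Multiplicativity and Frobenius reciprocity give
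$$\operatorname{ind}D_\nu=\sum_\pi m_\pi\,[\pi\otimes\Delta]_\nu\quad\text{in }R(C).$$

In $R(C)$, $\pi\otimes\wedge\bar{\mathfrak n}_{\xi_0}$ is the Euler characteristic of $H^*(\mathfrak n_{\xi_0},\pi)$. Let $\rho'$ be the half sum of the positive roots of $K_{\xi_0}$. By Kostant's theorem [Ko], the weights of this cohomology are $\xi_0+w(\lambda'+\rho')-\rho'$. Here $\xi_0+\lambda'$ is a highest weight of $\pi$, and $w$ lies in the Weyl group of $K_{\xi_0}$.

Since $\nu\in\partial\Phi(\xi_0)$, a contribution to weight $\nu$ requires
$$\lambda'+\rho'=\sum_{a>0,\ a(\xi_0)=0}\theta_a\dot a,\qquad|\theta_a|\le\tfrac12 .$$
Pairing with the dominant vector $\lambda'$ gives $|\lambda'|^2+(\rho',\lambda')\le(\rho',\lambda')$, so $\lambda'=0$.

Thus $\operatorname{ind}D_\nu=[Q_{\xi_0}\otimes\Delta]_\nu$ if $\xi_0\in P$, and the index is zero otherwise. This proves Proposition 5. ∎

## 6. Proof of Theorem 1(a)

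**Passing to the quotient.** The lifts of $\Lambda$ form an abelian group, so there is a splitting $\mathsf s:\Lambda\to\Gamma$. Write $g\,\mathsf s(\eta)g^{-1}=e(\eta)\,\mathsf s(g\eta)$. The character $e$ is trivial on $\Lambda^g$, because $g$ is special. So $e(\eta)=e'(g\eta-\eta)$ for some character $e'$ of $\Lambda$. Replacing $\mathsf s$ by $e'\mathsf s$ makes $e=1$.

Let $\varphi$ be any character of $\Lambda/(1-g)\Lambda$. Dividing by the lifts $\varphi\,\mathsf s$ gives a $g$-equivariant Dirac operator $D^\varphi$ on the closed manifold $\mathcal Z/\Lambda$.

Decompose a $\Lambda$-invariant section over $\mathcal Z$ into $\hat T$-weight components $f_\nu$. The lattice permutes these components freely, by (5). Integrating over a $T$-invariant fundamental domain gives
$$\|f\|^2_{\mathcal Z/\Lambda}=\sum_{\nu\in P/\ell\Lambda}\|f_\nu\|^2_{\mathcal Z}.$$
Hence $D^\varphi$ is unitarily equivalent to $\bigoplus_{\nu\in P/\ell\Lambda}D_\nu$. This is the Weil–Brezin transform.

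We compute $\operatorname{tr}(g\mid\operatorname{ind}D^\varphi)$ in two ways.

- A class $[\nu]$ fixed by $g$ satisfies $g\nu+\ell\eta=\nu$ for some $\eta\in\Lambda$. It contributes $\varphi(\eta)\operatorname{tr}(\mathsf s(\eta)g\mid\operatorname{ind}D_\nu)$.
- A fixed point $[y]\in\mathcal Z/\Lambda$ satisfies $\eta gy=y$ for some $\eta\in\Lambda$. In the Atiyah–Segal–Singer formula [AS], its component contributes $\varphi(\eta)$ times a number independent of $\varphi$.

In both cases $\eta$ is well defined modulo $(1-g)\Lambda$. Averaging over $\varphi$ keeps only the zero class. By Proposition 5 and (6), $\mathcal Q(g)$ is therefore the fixed point contribution of $\mathcal Z^g/\Lambda^g$.

**The contribution.** Replace the symbol of $D$ by $ic(w)+\Psi$. The new symbol is supported on $X$. Near $X$ it is the Thom class of the spin$^c$ bundle $E=T\mathcal Y\oplus V$, twisted by $L$.

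For $\xi\in\mathfrak a^g$, regularity and the choice of $\epsilon$ give $p_\xi(V^g)=0$. So $\mathcal Y^g$ is a neighbourhood of $X^g$ in $X^g\times V^g$. Its tangent bundle is a neighbourhood of the zero section in $E^g|_{X^g}$.

For a spin$^c$ bundle, let $\mathrm{Td}_g$ denote the usual fixed point integrand of the Dirac operator. It is multiplicative, and it agrees with the earlier definition on Hermitian bundles. Integrating the Thom class over the fibres of $E^g$ in the formula of [AS] gives
$$\mathcal Q(g)=\int_{X^g/\Lambda^g}\mathrm{ch}_g(L)\,\mathrm{Td}_g(E)\,{\det}_{\mathbb R}(1-g\mid V/V^g).$$
The determinant appears because $V/V^g$ is a summand of $E/E^g$ but not of the normal bundle of $\mathcal Y^g$. It equals $\mathrm{Td}_g(V_{\mathbb C})^{-1}$. The summand $V^g\oplus V^g$ is oriented as $V^g_{\mathbb C}$, which is the convention in which the Bott class has index $1$.

By (7), $\mathrm{Td}_g(E)/\mathrm{Td}_g(V_{\mathbb C})$ and $\mathrm{Td}_g(W_S)/\mathrm{Td}_g(\mathfrak n_S)$ differ only through the choice of connections. Keep the connection on the spin$^c$ determinant line that is induced from $W_S$, and interpolate linearly between the metric connections on the two sides of (7). The transgression form is unchanged when $S$ is enlarged, and it is natural under $\Lambda^g$. After multiplication by $\mathrm{ch}_g(L)$ it descends to $X^g/\Lambda^g$, because $g$ is special. Hence the integral equals $\int\Theta_g$. ∎

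## 7. Proof of Theorem 2

Now let $G=SU(n)$, with centre $Z$, and use $k$ times the basic inner product. Choose a base point on each boundary circle $\partial_i$. The fundamental groupoid $\Pi$ on these points is free on $r-\chi$ arrows, so $M=\operatorname{Hom}(\Pi,G)\cong G^{r-\chi}$.

The space of flat connections modulo gauge transformations that are trivial on the boundary is
$$\mathcal M=\{(h,\xi)\in M\times\mathcal A:\ h(\partial_i)=\operatorname{Hol}\xi_i\}.$$
It is a proper Hamiltonian $LG^r$-space, prequantized by $L=L_1^k$ [MW1].

Let $\mathcal G$ consist of the tuples $(\tau',u_1,\dots,u_r)$ with $\tau'\in\operatorname{Hom}(\Pi,Z)$ and $u_i(s+1)=\tau'(\partial_i)^{-1}u_i(s)$. For an arrow $\gamma$ from $i$ to $j$, such a tuple acts by
$$h(\gamma)\mapsto\tau'(\gamma)\,u_i(0)\,h(\gamma)\,u_j(0)^{-1}.$$
This action comes from $G/Z$-valued gauge transformations of $\Sigma$, so it preserves $\omega$. Since $\mathcal M$ is simply connected, the action lifts projectively to $L$. Theorem 1 applies, with $(G/Z)^r$ as the compact group and $\Lambda$ the coroot lattice of $G^r$.

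Here $\ell=(k+n)/k$. The map $\nu\mapsto z_\nu=\ell^{-1}(\nu+\rho)$ turns the action $\bullet$ into the ordinary action. We extend $\tau$ to $\Pi$ so that it is trivial on a tree joining the base points.

**Step 1. The elements $g$.** Let $c\in Z$ have order $d=n/m$, and write $\mathbb C^n=\mathbb C^m\otimes\mathbb C^d$. Let $o$ be the barycentre of the alcove of $1\otimes SU(d)$. Choose a scaled cyclic permutation matrix $b\in1\otimes SU(d)$ with $e^{-o}be^{o}=c^{-1}b$.

The path $u_c(s)=e^{-so}be^{so}$ acts on $\mathfrak a$ with fixed set $\mathfrak a_c=o+\mathfrak t_c$, where $\mathfrak t_c$ is the diagonal Cartan subalgebra of $\mathfrak{su}(m)\otimes1$. This set meets $A$, so $u_c$ preserves $A$. The matrices $b$ and $e^o$ have the same eigenvalues, so they are conjugate in $1\otimes SU(d)$. Put $T_c=\exp\mathfrak t_c$; thus $T_1$ is the maximal torus of $G$.

Let $g_0$ be a lift of $(\tau,u_{c_1},\dots,u_{c_r})$. For level $k$ weights $\nu_i$ fixed by $c_i$, put
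$$\zeta=(z_{\nu_i}-o_i)_i,\qquad g=g_0e^\zeta.$$
The value $g_i(0)$ of the $i$-th path is conjugate to the regular element $\exp z_{\nu_i}$, by an element that commutes with $\mathfrak t_{c_i}$. So each $\mathfrak k_\xi^g$ is abelian. The centralizer of $\mathfrak t^g$ in $\mathfrak k_\xi$ is $\mathfrak t$, and therefore $g$ is regular.

**Step 2. The left side of Theorem 1(a).** Write points of $\mathfrak a_c$ as $\xi=o+\xi'\otimes1$. The walls are given by $\xi'_p-\xi'_q\in d^{-1}\mathbb Z$. On such a wall, a power of $b$ intertwines the $p$-th and $q$-th blocks of the pair $(b,e^\xi)$. So Lemma 3 applies to $g_0$ at every wall.

The reflections generate $\mathfrak S_m\ltimes\bar\Lambda_c$, where $\bar\Lambda_c$ is the projection of the coroot lattice to $\mathfrak t_c$. By (6), $f_{g_0}$ is anti-invariant under the product of these groups.

Suppose $u\in\mathcal N^g\cap LG^r$ translates $\mathfrak a^g$ by $\eta$. Projecting its affine Weyl group action to $\mathfrak t^g$ shows that $\eta\in\prod\bar\Lambda_{c_i}$. So $u$ is an even product of the above reflections times an element of $T$. The character $\vartheta_{g_0}$ is trivial on that element of $T$, since $P^{g_0}\ne\emptyset$. Therefore
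$$\vartheta_g(u)=e^{2\pi i\ell(\eta,\zeta)}=1.\tag{13}$$
In particular $g$ is special.

From now on, measure volumes with $k+n$ times the basic inner product. The covolume of $\bar\Lambda_c$ is $v_c=\big(m\,((k+n)/d)^{m-1}\big)^{1/2}$. Up to a constant phase,
$$\overline{S^{(d)}_{\lambda\nu}}=v_c^{-1}\sum_{w\in\mathfrak S_m}\operatorname{sgn}(w)\,e^{2\pi i\ell(w(z_\lambda-o),\ z_\nu-o)}.$$
Write $\doteq$ for equality up to a phase independent of $(\nu_i)$. Summing (6) over the orbits of the reflection groups gives
$$\mathcal Q(g)\doteq e^{-2\pi i(\rho,\zeta)}\prod_i\operatorname{vol}T_{c_i}\ \sum_\lambda\operatorname{tr}(g_0\mid Q_\lambda)\prod_i\overline{S^{(d_i)}_{\lambda_i\nu_i}}.\tag{14}$$

**Step 3. The fixed set.** The set $M^g$ is defined by the equations $h(\gamma)g_j(0)h(\gamma)^{-1}=\tau(\gamma)g_i(0)$. It is empty unless all $\nu_i$ equal one weight $\nu$ that is fixed by the image of $\tau$. Assume this from now on.

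Then $M^g$ is a product of $r-\chi$ cosets of maximal tori, so it is connected. We have
$$F:=X^g/\Lambda^g=\{h\in M^g:\ h(\partial_i)\in\exp\mathfrak a_{c_i}\}.$$

Let $T_i'$ be the centralizer of $g_i(0)$. The element $h(\partial_i)$ lies in $e^{o_i}T_i'$. By regularity, $T_i'$ acts transitively on $e^{o_i}T_i'/T_{c_i}$ by conjugation. So $F$ is a fibre of an equivariant map from $M^g$ to a homogeneous space, and the stabilizer of this fibre permutes its components transitively.

If $t'\in T_i'$ satisfies $t'e^{o_i}t'^{-1}=e^{o_i+\eta}$ with $\eta\in\mathfrak t_{c_i}$, then the loop $e^{-s(o_i+\eta)}t'e^{so_i}$ is an element $u$ as in (13). By (3), the degree zero part $\Theta^0$ of $\Theta_g$ is therefore constant on $F$.

**Step 4. The integrand.** In terms of Chern roots,
$$\Theta_g=\Theta^0\,e^{\omega+c_1(W_S)/2}\,\mathsf R.$$
Here $\mathsf R$ is a multiplicative characteristic form of the underlying real $g$-bundle of $W_S$, equal to $1$ on trivial bundles. By the transgression in §6, its class on $F$ may be computed from $T\mathcal Y$.

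The holonomy description of $\mathcal Y$ gives, over $F$,
$$T\mathcal Y\oplus\mathfrak g^r\cong TM\oplus\mathfrak t_1^r\oplus V.$$
All summands other than $T\mathcal Y$ are equivariantly trivial. So $\mathsf R$ is cohomologous to $1$. Comparing the eigenvalues of $g$ in this isomorphism and in (7) gives
$$|\Theta^0|=|J(e^{z_\nu})|^{\chi}\prod_id_i^{-m_i/2},\tag{15}$$
where $J$ is the Weyl denominator and $m_i=n/d_i$.

Next we use the anticanonical bundle of $\mathcal M$, constructed in [MW2]. It is equivariant at level $2n$. It is glued by means of (2) from the bundles $\det TY_\xi$ twisted by characters. Its restriction to $X$ is
$$\det W_S\otimes(\det\mathfrak n_S)^{-1}\otimes\mathbb C_{2\rho},$$
with the natural $\Lambda$-action up to constant scalars. Its quotient by $L_1^{2n}$ descends to a $G^r$-equivariant line bundle on $M$, which is trivial because $H^2_{G^r}(M,\mathbb Z)=0$. Hence $\omega+c_1(W_S)/2$ is cohomologous to $\ell\omega$ on $F$.

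It remains to find the phase of $\Theta^0$. Let $\mathfrak a_\tau$ be the affine space fixed by the image of $\tau$, with direction $\mathfrak t_\tau$. In the definition of $g$, replace $z_\nu$ by a variable $z$ in the convex set $A\cap\mathfrak a_\tau$. The element $g$ stays regular. The cosets in Step 3 do not depend on $z$, and they lie in the centralizer $Z_G(\mathfrak t_\tau)$. So $X^g$ does not depend on $z$.

At $(h,\xi)\in X^g$, the ratio $\Theta^0/\overline{\Theta^0}$ is, up to a constant sign, the action of $g$ on $L^2\otimes\det W_S\otimes(\det\mathfrak n_S)^{-1}$. By continuity and the description of the anticanonical bundle, the phase of $\Theta^0$ is a constant times
$$\exp\Big(2\pi i\sum_i(\ell\xi_i-\rho,\ z)\Big).$$

For two weights $\nu,\nu'$ fixed by the image of $\tau$, the difference $\ell(z_\nu-z_{\nu'})=\nu-\nu'$ defines a character of $Z_G(\mathfrak t_\tau)$. The boundary of $\Sigma$ is null-homologous, so the values of this character on the $h(\partial_i)$ have product $1$. That is, $\sum_i(\xi_i,\nu-\nu')\in\mathbb Z$. Therefore
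$$\Theta^0\doteq e^{-2\pi i(\rho,\zeta)}\,|\Theta^0|.\tag{16}$$

**Step 5. The volume.** We claim that
$$\int_Fe^{\ell\omega}=(\operatorname{vol}T_1)^{-\chi}\prod_id_i^{m_i/2}\operatorname{vol}T_{c_i}.\tag{17}$$

A point of $F$ makes the tori $T_i'$ into a local system on $\Sigma$. It identifies $F$ with the kernel of the surjective boundary holonomy map $T_1^{r-\chi}\to\prod T_i'/T_{c_i}$. For the Haar measure induced by this exact sequence, $F$ has volume $(\operatorname{vol}T_1)^{-\chi}\prod\operatorname{vol}T_{c_i}$.

The tangent space of $F$ consists of the closed 1-forms with values in the local system of Lie algebras that are covariantly constant on $\partial\Sigma$, modulo the forms $df$ with $f|_{\partial\Sigma}=0$. The symplectic form is the integral of the wedge product. So the ratio $q$ of Liouville measure to Haar measure depends only on the real orthogonal local system. It is multiplicative under direct sums, and it is unchanged by scaling the metric.

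Our local system plus a trivial line is the permutation system of an $n$-fold cover $\tilde\Sigma$, which has $m_i$ circles of degree $d_i$ over $\partial_i$. Compute $q$ for this system using the torus $U(1)^n$. The corresponding kernel covers the torus of flat $U(1)$-connections on $\tilde\Sigma$ framed at one point of each circle. That torus has Liouville volume $1$, by unimodularity of the intersection form.

The covering has degree $\prod d_i^{m_i}$, since one chooses a $d_i$-th root of each boundary holonomy. The Haar volume of the kernel is $\prod d_i^{m_i/2}$. So $q=\prod d_i^{m_i/2}$. The same computation gives $q=1$ for the trivial line, which proves (17).

**Conclusion.** Recall that $S^{(1)}_{0\nu}=|J(e^{z_\nu})|/\operatorname{vol}T_1$. Theorem 1(a) and (14)–(17) give
$$\sum_\lambda\operatorname{tr}(g_0\mid Q_\lambda)\prod_i\overline{S^{(d_i)}_{\lambda_i\nu_i}}\ \doteq\ \begin{cases}\big(S^{(1)}_{0\nu}\big)^\chi&\text{if all }\nu_i\text{ equal a weight }\nu\text{ fixed by the image of }\tau,\\0&\text{otherwise.}\end{cases}$$
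Absorb the constant phase into the lift $g_0$. The matrices $S^{(d_i)}$ are unitary, and inverting them proves Theorem 2. ∎
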